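\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CSD}{CSD}

\begin{document}

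\title[The equivariant Fr{\o}yshov inequality]{The equivariant Fr{\o}yshov inequality for involutions on arbitrary cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia and Hekmati defined delta-invariants $\delta^E_*,\delta^R_*,\delta^S_*$ for involutions on rational homology $3$-spheres and proved a Fr{\o}yshov inequality for equivariant cobordisms with $b_1=0$. We extend the invariants to all closed oriented $3$-manifolds with a torsion spin$^c$-structure to which the involution lifts. We prove the inequality with no assumption on the first Betti number of the cobordism or of its boundary, on triple cup products, or on how the boundary components are permuted. A new phenomenon appears: the sequence $\delta^E_j$ is eventually constant if and only if the oriented fixed link is rationally null-homologous, and otherwise $\delta^E_j+j/2$ is eventually periodic. For the $3$-torus we find $\delta^E_j=-1-\lfloor j/2\rfloor$, and elliptic surfaces give equality in the resulting bounds. Examples show that the remaining hypotheses of the inequality cannot be dropped.
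\end{abstract}

\maketitle

\section{Introduction}

In \cite{bh}, building on \cite{bh0}, Baraglia and Hekmati associated three families of delta-invariants to a rational homology $3$-sphere with an involution. Their central result \cite[Theorem 1.2]{bh} is a Fr{\o}yshov inequality for an equivariant cobordism $W$. It assumes that $b_1(W)=0$, that every component of $\partial W$ is a rational homology sphere, and that the involution preserves each of these components. In this paper we remove all three assumptions.

Manifolds will be smooth, compact and oriented, and may be disconnected or empty. Involutions will be smooth, orientation preserving, and not the identity on any component. We consider three kinds of structure on a $3$- or $4$-manifold with an involution $\sigma$:
\begin{itemize}
\item{{\em type $E$:} a spin$^c$-structure $\mathfrak{s}$ with a lift $\ts$ of $\sigma$ to a linear involution of the spinor bundle;}
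\item{{\em type $R$:} a spin$^c$-structure $\mathfrak{s}$ with a lift $\ts$ to an antilinear involution;}
\item{{\em type $S$:} a spin structure $\mathfrak{s}$ with a lift $\ts$ such that $\ts^2=-1$.}
\end{itemize}
These are the equivariant, Real and odd spin types of \cite{bh}, except that the lift is part of the data. In dimension $3$ we always assume that $c_1(\mathfrak{s})$ is torsion. A {\em cobordism of type $T$} from $Y_0$ to $Y_1$ is a $4$-manifold $W$ of type $T$ with an isomorphism $\partial W\cong Y_1\sqcup -Y_0$ of manifolds of type $T$. The torsion assumption is what is needed to define
\[
\delta(W)=\frac{c_1(\mathfrak{s})^2-\sign(W)}{8}\in\Q .
\]

\begin{theorem}\label{thm:inv}
Every closed $3$-manifold $Y$ of type $T\in\{E,R\}$ has invariants $\delta^T_j(Y)\in\Q$ for $j\ge0$. Every closed $3$-manifold of type $S$ has invariants $\delta^S_{i,j}(Y)\in\Q$ for $i,j\ge 0$ with $i=0$ or $j\le1$. They have the following properties.
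\begin{itemize}
\item[(1)]{They vanish if $Y$ is empty. They agree with the invariants of \cite{bh} if each component of $Y$ is a rational homology sphere preserved by $\sigma$.}
\item[(2)]{They are non-increasing in each index, and their class modulo $\Z$ does not depend on the indices.}
\item[(3)]{There is a constant $C=C(Y)$ such that $\delta^T_j(Y)\ge -C-j/2$, respectively $\delta^S_{i,j}(Y)\ge -C-(i+j)/2$.}
\end{itemize}
\end{theorem}

For a cobordism $W$ from $Y_0$ to $Y_1$, let $H^+(W)$ be an invariant maximal positive definite subspace for the intersection form, which may be degenerate. Put
\[
\cH(W)=H^+(W)\oplus\coker\big(H^1(W;\R)\to H^1(Y_1;\R)\big).
\]
Write $b^{\pm\sigma}$ and $b_+^{\pm\sigma}$ for the dimensions of the $\pm1$-eigenspaces of $\sigma$ on $\cH(W)$ and on $H^+(W)$ respectively. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $W$ be any cobordism of type $T$ from $Y_0$ to $Y_1$.
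\begin{itemize}
\item[(1)]{If $T=E$ and $b^\sigma=0$, then for all $j\ge0$,
\[
\delta^E_{j+b^{-\sigma}}(Y_0)+\delta(W)\le\delta^E_j(Y_1).
\]}
\item[(2)]{If $T=R$ and $b^{-\sigma}=0$, then for all $j\ge0$,
\[
\delta^R_{j+b^{\sigma}}(Y_0)+\delta(W)\le\delta^R_j(Y_1).
\]}
\item[(3)]{If $T=S$, then for all $i,j\ge 0$ with $i+b^\sigma=0$ or $j+b^{-\sigma}\le1$,
\[
\delta^S_{i+b^\sigma,\,j+b^{-\sigma}}(Y_0)+\delta(W)\le\delta^S_{i,j}(Y_1).
\]}
\end{itemize}
\end{theorem}

If $b_1(Y_1)=0$, then $\cH(W)=H^+(W)$, so Theorem \ref{thm:main} contains \cite[Theorem 1.2]{bh}.

For rational homology spheres, all the sequences of delta-invariants are eventually constant. We determine exactly when this remains true. In types $E$ and $S$, the lift orients the fixed point set $L\subset Y$ (Section \ref{sec:link}), so we have a class $[L]\in H_1(Y;\Q)$.

\begin{theorem}\label{thm:asym}
Let $Y$ be a closed $3$-manifold of the relevant type.
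\begin{itemize}
\item[(1)]{The sequences $\delta^R_j(Y)$, $\delta^S_{j,0}(Y)$ and $\delta^S_{j,1}(Y)$ are eventually constant.}
\item[(2)]{If $[L]=0$, then $\delta^E_j(Y)$ and $\delta^S_{0,j}(Y)$ are eventually constant.}
\item[(3)]{If $[L]\neq0$, then $\delta^E_j(Y)+j/2$ is eventually periodic and $\delta^S_{0,j}(Y)+j/2$ is bounded.}
\end{itemize}
\end{theorem}

\subsection{Calculations}

{\bf The $3$-torus.} Give $T^3=T^2\times S^1$ the involution $(x,z)\mapsto(-x,z)$ and a translation invariant structure of type $E$. The fixed set consists of four parallel, coherently oriented circles.

\begin{theorem}\label{thm:torus}
$\delta^E_j(T^3)=-1-\lfloor j/2\rfloor$ for all $j\ge0$, for either orientation of $T^3$.
\end{theorem}

{\bf Other examples.} In types $E$ and $R$, a pair of rational homology spheres $\Sigma\sqcup\sigma(\Sigma)$ contributes twice the ordinary delta-invariant of $\Sigma$ (Proposition \ref{prop:swap}). The formula of \cite{bh} for even equivariant surgeries extends to singular linking matrices (Proposition \ref{prop:trace}).

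\subsection{Applications}

{\bf Bounds for equivariant fillings.} The following consequence does not mention the new invariants.

\begin{corollary}\label{cor:fill}
For each closed $3$-manifold $Y$ of type $T$ there is a constant $C$ such that the following holds for every $4$-manifold $X$ of type $T$ with boundary $Y$.
\begin{itemize}
\item[(1)]{If $T=R$ and $b_+^{-\sigma}(X)=0$, or if $T=S$ and $b_+^{-\sigma}(X)\le1$, then $\delta(X)\le C$.}
\item[(2)]{If $T=E$ and $b_+^\sigma(X)=0$, then $\delta(X)\le C+b_+(X)/2$. If moreover $[L]=0$, then $\delta(X)\le C$.}
\end{itemize}
For $Y=T^3$ as above, the bound in {\rm(2)} is
\[
c_1(\mathfrak{s})^2-\sign(X)\le 8+8\lfloor b_+(X)/2\rfloor .
\]
Equality holds for the complement of a regular fibre in the elliptic surface $E(n)$, for every $n\ge1$.
\end{corollary}

{\bf Necessity of the hypotheses.} In \cite{bh}, type $E$ only means $\sigma^*\mathfrak{s}\cong\mathfrak{s}$, which implies the existence of a lift when $b_1=0$. With that definition the inequality is false for $b_1>0$, even on closed manifolds. The cokernel in $\cH(W)$ and the conditions on $b^{\pm\sigma}$ cannot be omitted either. See Proposition \ref{prop:nec}.

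\subsection{Relation to other works}

Without a group action, correction terms for arbitrary $3$-manifolds were defined using twisted Heegaard Floer homology by Behrens--Golla \cite{bg} and Levine--Ruberman \cite{lr}. Our cokernel is the counterpart of the injectivity hypothesis in \cite[Theorem 4.1]{bg}. Sasahira--Stoffregen \cite{ss} construct Floer spectra for $b_1>0$ when a spectral section exists.

The closest construction to ours is the unfolded spectrum of Khandhawit--Lin--Sasahira \cite{kls1,kls2}, with symmetry group $S^1$ or $Pin(2)$. We borrow from it the idea of exhausting the Coulomb slice by repellers, and $\cH(W)$ already occurs in their cobordism maps. An unfolded version of the Real theory of Konno--Miyazawa--Taniguchi \cite{kmt} has recently appeared in \cite{tub}, and Li's Real monopole Floer homology \cite{li} also allows $b_1>0$. These Real theories use only the invariant configurations. For rational homology spheres, Jo \cite{jo} proved that the limit of $\delta^R_j$ is twice the Fr{\o}yshov invariant of \cite{kmt}. Our description of the invariants by leading terms, and the passage to fixed point sets in Section \ref{sec:large}, are close to his arguments in type $R$.

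We use Manolescu's finite-dimensional approximation \cite{man} and Khandhawit's gauge slice \cite{kh}, with two further ingredients. The first is a logarithmic potential on the harmonic $1$-forms. It preserves every symmetry, requires no transversality, and grows slowly enough to be compatible with every cobordism. The second is a connectivity bound for Conley indices which is uniform over the exhaustion. This is what makes the invariants finite. We do not compare our spaces with those of \cite{kls1}.

\subsection{Structure of the paper}

Section \ref{sec:inv} concerns symmetry groups and spectral flow. In Section \ref{sec:floer} we construct the invariants and prove Theorems \ref{thm:inv}--\ref{thm:asym}. Section \ref{sec:con} contains the calculations and Section \ref{sec:app} the applications.

\section{Involutions and spin$^c$-structures}\label{sec:inv}

\subsection{Symmetry groups}

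Cohomology has coefficients in $\F=\Z/2$ unless indicated. Let $G$ be the group generated by the scalars $S^1$ and $\ts$, together with charge conjugation $\jmath$ in type $S$. By \cite[\S2.1]{bh}, $R_T=H^*_G(pt)$ is a polynomial ring $H_T[\xi]$, where
\[
H_E=\F[s],\qquad H_R=\F[w_1],\qquad H_S=\F[s,v]/(v(v+s)^2).
\]
The generators of $H_T$ have degree one and are pulled back from $G/S^1$. In type $S$, the character $s$ is non-trivial on $\ts$ and trivial on $\jmath$, and the reverse holds for $v$. The class $\xi=u,w_2,q$ has degree $|\xi|=2,2,4$ and is the Euler class of the standard representation $\C,\C,\mathbb{H}$ respectively.

A homogeneous element of $R_T$ with non-zero restriction to $S^1$ is a monic polynomial in $\xi$. This applies to the Euler class $e(U)$ of any finite-dimensional invariant space $U$ of spinors. In type $E$, let $\C_\pm$ be the weight one representation with $\ts=\pm1$. Its Euler class $u_\pm$ is given by $u_+=u$ and $u_-=u+s^2$.

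On imaginary forms, linear lifts act by $\sigma^*$, antilinear lifts by $-\sigma^*$, and $\jmath$ by $-1$. We let $G$ act on $\cH(W)$ by this rule. Then
\begin{equation}\label{eq:euler}
e(\cH(W))=
\begin{cases}
s^{b^{-\sigma}} & \text{if } T=E \text{ and } b^\sigma=0,\\
w_1^{b^\sigma} & \text{if } T=R \text{ and } b^{-\sigma}=0,\\
v^{b^\sigma}(v+s)^{b^{-\sigma}} & \text{if } T=S.
\end{cases}
\end{equation}

\subsection{The fixed link}\label{sec:link}

Let $Y$ have type $E$. The fixed set $L$ is a link, possibly empty. For a unit tangent vector $e$ to $L$, both $\ts$ and Clifford multiplication by $ie$ are involutions of the spinor space which commute with $e$ and anticommute with the normal vectors. So they agree up to sign. We orient $L$ by the vector $e$ for which they agree. In type $S$ we use the structure of type $E$ given by $i\ts$.

Let $B$ be a $G$-invariant spin$^c$-connection. A map $w\colon Y\to S^1$ gives a path from the Dirac operator $D_B$ to its conjugate $wD_Bw^{-1}$.

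\begin{lemma}\label{lem:sf}
The spectral flow of this path is zero. If $w$ commutes with an antilinear involution $\gamma\in G$, the spectral flow on $\gamma$-invariant spinors is also zero. In type $E$, if $\sigma^*w=w$, the equivariant spectral flow is $m(\C_+-\C_-)$, where $m=\pm\frac14\deg(w|_L)$.
\end{lemma}
\begin{proof}
The spectral flow is the index of the Dirac operator on $S^1\times Y$ for the spin$^c$-structure glued by $w$. Its rational first Chern class is $c_1=\pm2[dt]\cup[w]$. Since $c_1^2$ and the signature vanish, so does the index. In the antilinear case, every eigenspace is the complexification of its $\gamma$-fixed part, which gives the second claim. In the linear case, the Lefschetz formula \cite{as} for the trace of $\ts$ on the index reads
\[
\pm\int_{S^1\times L}\frac{e^{c_1/2}}{2\cosh(x/2)}=\pm\frac14\int_{S^1\times L}c_1=\pm\frac12\deg(w|_L),
\]
where $x$ is the normal Euler class. All components contribute with the same sign because $L$ is oriented by the lift. This trace equals $2m$.
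\end{proof}

\section{Seiberg--Witten Floer theory for involutions with $b_1\ge0$}\label{sec:floer}

\subsection{A logarithmic perturbation}

Let $Y$ be a closed $3$-manifold of type $T$ with an invariant metric. We use the conventions of \cite{km}. The spin$^c$-connections with flat determinant form a non-empty affine space, so by averaging there is a $G$-invariant one, $B$. For an imaginary $1$-form $a$ and a spinor $\phi$, the functional
\[
\CSD(a,\phi)=-\frac12\int_Y a\wedge da+\frac12\int_Y\langle D_{B+a}\phi,\phi\rangle
\]
is invariant under all gauge transformations. Its gradient is $(*da+\tau(\phi),D_{B+a}\phi)$, with $\tau$ quadratic. Let $h$ be the harmonic part of $a$, and set
\[
f(h)=\log(1+\|h\|_{L^2}^2),\qquad \cL(a,\phi)=\CSD(a,\phi)-f(h).
\]
We have $\|\nabla f\|_{L^2}\le1$, and all higher derivatives of $f$ are bounded. The functional $\cL$ is invariant under $G$ and under null-homotopic gauge transformations.

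Let $l=(*d,D_B)$, and let $V=V(Y)$ be the completion of $i\ker d^*\oplus\{\text{spinors}\}$ in the $L^2_{9/2}$-norm $\|x\|=\|(1+|l|)^{9/2}x\|_{L^2}$. Projecting the gradient of $\cL$ to $V$ along gauge orbits gives the vector field
\[
(l+c)(a,\phi)=\big(*da+\tau(\phi)-d\zeta-\nabla f(h),\ D_{B+a}\phi+\zeta\phi\big).
\]
Here $\zeta$ is the imaginary function, of mean zero on each component, for which $\tau(\phi)-d\zeta$ is coclosed. The map $c\colon V\to V$ is smooth, equivariant and bounded on bounded sets. Moreover $d\cL(l+c)=\|\operatorname{grad}\cL\|^2_{L^2}$.

A {\em trajectory} is a continuous path in $V$ solving $\dot y=-(l+c)y$. We write $V^-$ and $V^+$ for the non-positive and positive spectral subspaces of $l$, and $\Pi^\pm$ for the projections. The next lemma is the standard compactness argument of \cite{man}.

\begin{lemma}\label{lem:conv}
Let $c_n\colon V\to V$ be continuous and uniformly bounded on bounded sets, with $c_n(x_n)\to c_\infty(x)$ whenever $x_n\to x$. Let $y_n$ be uniformly bounded solutions of $\dot y_n=-(l+c_n)y_n$.
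\begin{itemize}
\item[(1)]{If the $y_n$ are defined on $\R$, a subsequence converges locally uniformly in $V$ to a solution of $\dot y=-(l+c_\infty)y$.}
\item[(2)]{If they are defined on $[0,\infty)$, then $\{\Pi^-y_n(0)\}$ is precompact. If $y_n(0)$ converges, the conclusion of {\rm(1)} holds on $[0,\infty)$.}
\end{itemize}
\end{lemma}
\begin{proof}
For $0<t\le1$, the operator $e^{-t|l|}\colon L^2_{9/2}\to L^2_5$ has norm $O(t^{-1/2})$. Apply Duhamel's formula backwards from time $t+1$ on $V^-$, and forwards from time $t_0\in[t-1,t]$ on $V^+$. This shows that $y_n(t)-e^{-(t-t_0)l}\Pi^+y_n(t_0)$ is bounded in $L^2_5$. Take $t_0=t-1$ in (1), and $t_0=\max\{0,t-1\}$ in (2). By Rellich's lemma, we get the first claim of (2), and under the stated hypotheses all the $y_n(t)$ lie in a compact subset of $V$. The $y_n$ are equicontinuous in $L^2_{7/2}$, so the Arzel\`a--Ascoli theorem applies.
\end{proof}

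In particular, along a bounded forward or backward half-trajectory, $\cL$ tends to a critical value.

We need a four-dimensional estimate. Let $X$ be a compact Riemannian spin$^c$ $4$-manifold containing a cylinder $[t_0,t_1]\times Y'$ whose ends contain $\partial X$. Let $A$ be a connection which on the cylinder is pulled back from one with flat determinant. Let $F$ be a smooth function on the harmonic $1$-forms of $Y'$ whose derivatives of positive order are bounded. Let $\beta(t)$ be a smooth function vanishing near any end of the cylinder interior to $X$. Consider the equations
\begin{equation}\label{eq:sw}
\begin{gathered}
d^+a+\tfrac12F^+_{A^t}-\widehat\tau(\phi)+\eta(a)=0,\qquad D_{A+a}\phi=0,\\
\eta(a)=\beta(t)\big(dt\wedge\nabla F(h(t))\big)^+ .
\end{gathered}
\end{equation}
Here $A^t$ is the determinant connection, $\widehat\tau$ is the usual quadratic term, and $h(t)$ is the harmonic part of $a|_{\{t\}\times Y'}$. A trajectory $(a(t),\phi(t))$ gives a solution on a cylinder, with $1$-form $a(t)+\zeta(t)dt$, $F=-f$ and $\beta=1$.

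\begin{lemma}\label{lem:energy}
Fix $M>0$. For Lipschitz solutions of \eqref{eq:sw} satisfying
\[
-\CSD\big((a,\phi)|_{\partial X}\big)\le M(1+\|da\|_{L^2(X)}),
\]
each of $|\nabla^m da|$ and $|\nabla^m_{A+a}\phi|$, $m\ge 0$, is uniformly bounded on compact subsets of the interior of $X$.
\end{lemma}
\begin{proof}
The perturbation $\eta(a)$ is uniformly bounded in $C^0$. So the energy identity \cite[Proposition 4.5.2]{km} gives
\[
\|da\|_{L^2}^2+\|\nabla_{A+a}\phi\|^2_{L^2}+\|\phi\|_{L^4}^4\le C-C'\CSD\big((a,\phi)|_{\partial X}\big)
\]
with $C,C'>0$. By the hypothesis, the left side is bounded. The Weitzenb\"ock formula gives $d^*d|\phi|^2\le C''|\phi|^2$, so the mean value inequality bounds $|\phi|$ in the interior. Hence $d^+a$ is bounded there. In local Coulomb gauges, elliptic estimates now bound $(a,\phi)$ in $L^p_1$, for any fixed $p>4$.

The derivative $\dot h$ is the harmonic part of $\iota_{\partial_t}da$. So an $L^p_{m-1}$-bound for $da$ on a subcylinder gives an $L^p_m$-bound for $\eta(a)$ there. Therefore local $L^p_m$-bounds for $(a,\phi)$ imply local $L^p_{m+1}$-bounds on a smaller domain. The lemma follows by induction.
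\end{proof}

\begin{proposition}\label{prop:bound}
\begin{itemize}
\item[(1)]{At the critical points of $\cL$, the fields $a-h$ and $\phi$ are uniformly bounded in $C^0$, and $\cL\le C_0$ for some constant $C_0$.}
\item[(2)]{For trajectories $y$ on $[-1,1]$ with $|\cL(y)|\le M$, the norm $\|y(0)\|$ is bounded in terms of $M$.}
\item[(3)]{For each $\lambda$, the union $\mathcal{T}_\lambda$ of the bounded trajectories $\R\to\{\cL\ge-\lambda\}$ is compact, and $\cL$ has finitely many critical values in $[-\lambda,\infty)$.}
\end{itemize}
\end{proposition}
\begin{proof}
The quantities in Lemma \ref{lem:energy} control $a-h$ and $\CSD$ on each slice. Applying that lemma to constant trajectories gives (1).

In (2), let $\widehat a$ be the corresponding $1$-form on $[-1,1]\times Y$. Then
\[
\CSD(y(-1))-\CSD(y(1))\le2M+\|h(1)-h(-1)\|_{L^2}\le2M+\sqrt2\,\|d\widehat a\|_{L^2},
\]
so Lemma \ref{lem:energy} applies. At $t=0$ it bounds $a-h$, the covariant derivatives of $\phi$, and $f(h)=\CSD-\cL$. Since $f$ is proper, $y(0)$ is bounded.

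On $\mathcal{T}_\lambda$ we have $-\lambda\le\cL\le C_0$, so $\mathcal{T}_\lambda$ is compact by (2) and Lemma \ref{lem:conv}. The functional $\cL|_V$ is real analytic with Fredholm Hessian. By Lyapunov--Schmidt reduction, its critical set is locally that of an analytic function of finitely many variables. So $\cL$ is locally constant on its critical set, and (3) follows.
\end{proof}

\subsection{Conley indices}

We use the equivariant Conley index \cite{con,fl}, with \v{C}ech cohomology. Call $\lambda>0$ {\em admissible} if $-\lambda$ is a regular value of $\cL$. For such $\lambda$, put
\[
\cN_{\lambda,r}=\{x\in V:\|x\|\le r,\ \cL(x)\ge-\lambda\},
\]
and define $\cN^\circ_{\lambda,r}$ by the strict inequalities. Since $\cL$ strictly decreases through a regular level, $\mathcal{T}_\lambda\subset\cN^\circ_{\lambda,r}$ for large $r$.

Let $V_n$ be the sum of the eigenspaces of $l$ with eigenvalues in $[-n,n]$. Let $p_n$ be the projection to $V_n$, and $V_n^\pm=V_n\cap V^\pm$. We indicate form and spinor parts by $(\R)$ and $(\C)$. The {\em approximate flow} on $V_n$ is generated by $-(l+p_nc)$, rescaled by a positive invariant function outside a large ball to make it complete.

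By Lemma \ref{lem:conv}, the maximal invariant subset of $\cN_{\lambda,r}\cap V_n$ lies in any given neighbourhood of $\mathcal{T}_\lambda$ once $n$ is large. So it is isolated and has a $G$-equivariant Conley index $I_{\lambda,n}$, and any two large radii give the same index for large $n$. The same lemma applies to the linear homotopy from $p_{n'}c$ to $p_ncp_n$, for $n'\ge n$. As in \cite{man}, continuation gives
\begin{equation}\label{eq:susp}
I_{\lambda,n'}\simeq S^{V^-_{n'}/V^-_n}\wedge I_{\lambda,n}\qquad(n'\ge n\gg0).
\end{equation}

On the $S^1$-fixed set the equation is $\dot a=-*da+\nabla f(h)$. The origin is a hyperbolic zero and is the only bounded orbit. Its unstable and stable manifolds are $V_n^-(\R)$ and $V_n^+(\R)$. So the following lemma applies to the approximate flow, to its reverse, and to products of such flows. Part (2) is a weak form of the usual duality of Conley indices.

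\begin{lemma}\label{lem:conley}
Let $\varphi$ be an equivariant flow on a representation $U$ of $G$. Suppose that in $U^{S^1}$ the origin is the only bounded orbit, and is a hyperbolic zero whose unstable and stable manifolds are linear subspaces $P^-$ and $P^+$. Let $\cN$ be an invariant isolating neighbourhood containing $0$. Let $I=N/N'$ and $I^\vee$ be given by invariant index pairs in $\cN$ for $\varphi$ and its reverse. Then $I^{S^1}\simeq S^{P^-}$, and there are $G$-maps as follows, which induce isomorphisms on the cohomology of the $S^1$-fixed sets:
\begin{itemize}
\item[(1)]{$\chi\colon I\to S^{U/P^+}$, equal to the projection near $0$, with $\chi^{-1}(0)\subset P^+$;}
\item[(2)]{$\varepsilon\colon I^\vee\wedge I\to S^U$.}
\end{itemize}
\end{lemma}
\begin{proof}
The space $I^{S^1}$ is the index of a hyperbolic zero, so it is equivalent to $S^{P^-}$. The set $O_t=\{x:\varphi_{[0,t]}x\subset N\setminus N'\}$ is open in $N$. Any point $x$ of its frontier satisfies $\varphi_{[0,t]}x\subset N$ and $\varphi_tx\in N'$. Define $O_t^\vee$ in the same way for the reverse flow.

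For large $t$, the projection $U\to U/P^+$ has no zero on the frontier of $O_t$, because $P^+\cap N$ flows uniformly to $0\notin N'$. Likewise $(y,x)\mapsto\varphi_tx-\varphi_{-t}y$ has no zero on the frontier of $O^\vee_t\times O_t$. Indeed, such a zero would give a point of one of the two exit sets whose orbit stays in $\cN$ over $[-t,t]$, whereas the exit sets are compact and miss the invariant set. Now collapse the complement of a small ball in the target, and send the complements of $O_t$ and $O^\vee_t\times O_t$ to the base point. This defines $\chi$ and $\varepsilon$.

Define $\iota\colon S^{P^-}\to I^{S^1}$ by sending $x$ to itself if its backward orbit lies in $N\setminus N'$, and to the base point otherwise. This is continuous, since the set of such $x$ is open and bounded with frontier in $N'$. Define $\iota^\vee$ similarly. Each of $\chi^{S^1}\circ\iota$ and $\varepsilon^{S^1}\circ(\iota^\vee\wedge\iota)$ has exactly one zero, which is non-degenerate. So both have degree $\pm1$, and the claim on cohomology follows.
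\end{proof}

By the Thom isomorphism, $\widetilde H^*_G(I_{\lambda,n}^{S^1})=R_T\theta$, where $\theta$ has degree $\dim V_n^-(\R)$. Write the image of restriction from $\widetilde H^*_G(I_{\lambda,n})$ as $J_{\lambda,n}\theta$. Pulling back the Thom class by $\chi$ shows that the ideal $J_{\lambda,n}$ contains the monic polynomial $e(V_n(\C))$.

Let $\widetilde R_T$ be obtained from $R_T$ by inverting all homogeneous monic polynomials. Every non-zero homogeneous element of $\widetilde R_T$ has a {\em leading term} $\alpha\xi^k$, with $0\neq\alpha\in H_T$ and $k\in\Z$. By \eqref{eq:susp}, the $R_T$-module
\[
\cJ_\lambda(Y)=e(V_n^-(\C))^{-1}J_{\lambda,n}\subset\widetilde R_T
\]
does not depend on large $n$.

Let $X$ be any spin$^c$ $4$-manifold bounded by $Y$, with product data near the boundary. Let $\nn(Y)\in\Q$ be the complex index of $\phi\mapsto(D\phi,\Pi^-\phi|_Y)$, minus $\delta(X)$. By \cite{aps}, this is a linear combination of $\dim\ker D_B$ and the eta invariants of the Dirac and signature operators. It is additive under disjoint union, and
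\begin{equation}\label{eq:n}
\nn(-Y)=-\nn(Y)-\dim_\C\ker D_B .
\end{equation}

\begin{definition}
For homogeneous $\alpha\neq0$ in $H_T$, let $k$ be the least integer such that $\cJ_\lambda(Y)$ contains a homogeneous element with leading term $\alpha\xi^k$. Put
\[
\delta_{\alpha,\lambda}(Y)=\tfrac12|\xi|\,k-\nn(Y),\qquad \delta_\alpha(Y)=\inf_{\lambda\ \mathrm{admissible}}\delta_{\alpha,\lambda}(Y).
\]
We define $\delta^E_j$, $\delta^R_j$ and $\delta^S_{i,j}$ by taking $\alpha=s^j$, $w_1^j$ and $v^i(v+s)^j$ respectively.
\end{definition}

We must show that the infimum is finite and independent of the metric and of $B$.

\subsection{A uniform connectivity bound}

Let $\Gamma\subset G$ be trivial, or generated by an involution $\gamma$ covering $\sigma$. Call $\Gamma$ {\em good} if it is trivial, if $\gamma$ is antilinear, or if $\gamma$ is linear and $[L]=0$. Dimensions in this subsection are real unless marked.

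Let $K$ be a bounded self-adjoint operator on the $L^2$-completion of $V^\Gamma$. Let $\mu(K)$ be minus the spectral flow from $l-\epsilon$ to $l+K+\epsilon$, for small $\epsilon>0$. This is a non-increasing function of $K$. As operators $L^2_1\to L^2$, we have $p_nKp_n\to K$ in norm. So for large $n$ we may replace $K$ by $p_nKp_n$ in computing the spectral flow, which gives
\begin{equation}\label{eq:count}
\#\{\text{eigenvalues}<-\epsilon\text{ of }p_n(l+K)\text{ on }V_n^\Gamma\}=\dim(V_n^-)^\Gamma+\mu(K).
\end{equation}
For $x\in V^\Gamma$, write the $L^2$-Hessian of $\cL|_{V^\Gamma}$ at $x$ as $l+K_x$. The bounded operator $K_x$ is norm continuous in $x$.

\begin{proposition}\label{prop:conn}
If $\Gamma$ is good, there is a constant $C$ such that $\mu(K_x)\ge-C$ at every critical point $x\in V^\Gamma$. For any such $C$, any admissible $\lambda$ and all large $n$,
\[
\widetilde H^i(I_{\lambda,n}^\Gamma)=0\qquad\text{for } i<\dim(V_n^-)^\Gamma-C .
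\]
\end{proposition}
\begin{proof}
Let $\rho(h)$ act by Clifford multiplication on spinors and by zero on forms. By Proposition \ref{prop:bound}(1), there is a constant $C_1$ with $K_x\le\rho(h)+C_1$ at all critical points. The function $h\mapsto\mu(\rho(h)+C_1)$ on $\Gamma$-fixed harmonic forms is locally bounded, by monotonicity. By Lemma \ref{lem:sf}, it is invariant under translation by $w^{-1}dw$ for every harmonic $w\colon Y\to S^1$ commuting with $\Gamma$. These translations form a cocompact lattice, since $w\cdot\gamma w\gamma^{-1}$ commutes with $\gamma$ for any $w$. This proves the first claim.

Choose regular values $-\lambda=e_0<\dots<e_k$, with $e_k>\sup_{\cN_{\lambda,r}}\cL$, such that each interval $[e_{i-1},e_i]$ contains at most one critical value. Let $\cN_i$ be the part of $\cN_{\lambda,r}^\Gamma$ lying over this interval. For large $n$, we have $d\cL(l+p_nc)>0$ wherever the approximate invariant set meets a level $e_i$. Otherwise Lemma \ref{lem:conv} would give a critical point on that level. So the invariant sets of the $\cN_i\cap V_n$ form a Morse decomposition. By the associated exact sequences, it suffices to prove the vanishing for the index of each $\cN_i\cap V_n$.

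Interpolate linearly between $l+c$ and the $L^2$-gradient of $\cL|_V$. All these vector fields have the form allowed in Lemma \ref{lem:conv}, and $d\cL$ is positive on them away from critical points. A complete orbit of any of them in $\cN_i$ has the same critical value as its limit at both ends. So it is constant, and lies in the interior of $\cN_i$. By Lemma \ref{lem:conv}, $\cN_i\cap V_n$ is isolating throughout the interpolation for large $n$. We may therefore use the gradient flow of $\cL|_{V_n^\Gamma}$.

Any sequence $x_n\in\cN_i\cap V_n$ of critical points of these restricted functions has a subsequence converging to a critical point $x$ of $\cL$. Along it, $K_{x_n}\le K_x+\epsilon$ eventually. By \eqref{eq:count}, it follows that for large $n$ the Hessian at every critical point in $\cN_i\cap V_n$ has at least $\dim(V_n^-)^\Gamma-C$ negative eigenvalues. A sufficiently $C^2$-small Morse perturbation retains this property and has the same Conley index. So the index is built from cells of at least that dimension.
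\end{proof}

Take $\Gamma$ trivial. By the Serre spectral sequence, $\widetilde H^*_G(I_{\lambda,n})$ also vanishes below degree $\dim V_n^--C$. An element of $\cJ_\lambda(Y)$ with leading term $\alpha\xi^k$ comes from a non-zero class of degree $\dim V_n^-+|\alpha|+k|\xi|$. Hence
\begin{equation}\label{eq:lower}
\delta_\alpha(Y)\ge-\nn(Y)-\frac{C+|\alpha|}{2}.
\end{equation}
Since $\delta_{\alpha,\lambda}(Y)\in-\nn(Y)+\Z$, the infimum defining $\delta_\alpha(Y)$ is attained.

\subsection{Behaviour under cobordisms}\label{sec:cob}

Let $W$ be a cobordism of type $T$, with metrics and connections chosen on $Y_0$ and $Y_1$. Extend them to an invariant metric and a $G$-invariant connection $A$ on $W$, of product form on a collar $[-1,0]\times\partial W$. Put
\[
\cV=V(Y_0)\oplus V(Y_1),\qquad \cV^-=V^+(Y_0)\oplus V^-(Y_1),
\]
and let $\Pi\colon\cV\to\cV^-$ be the projection. On $\cV$ we use the reversed flow on the first summand and the usual flow on the second.

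Let $\Ind$ be the $G$-equivariant index of $\phi\mapsto(D_A\phi,\Pi\phi|_{\partial W})$. On $-Y_0$, this boundary condition omits $\ker D_B$ from the non-positive spectral subspace. So \eqref{eq:n} gives
\begin{equation}\label{eq:ind}
\dim_\C\Ind=\delta(W)+\nn(Y_1)-\nn(Y_0).
\end{equation}

\begin{theorem}\label{thm:cob}
For each admissible $\lambda_1$ and all sufficiently large admissible $\lambda_0$,
\[
e(\cH(W))\,e(\Ind)^{-1}\,\cJ_{\lambda_1}(Y_1)\subset\cJ_{\lambda_0}(Y_0).
\]
\end{theorem}

We begin with the linear theory. Let $\Omega^1_{CC}$ consist of the imaginary $1$-forms $a$ on $W$ such that $a$ and its pullback to $\partial W$ are coclosed, and $*a$ has integral zero on each boundary component. We use two facts from \cite[\S\S2--3]{kh}. The space $\Omega^1_{CC}$ is a complement to the exact forms. Also, $d^+$ together with the non-positive spectral projection of $*d$ on $\partial W$ is Fredholm on $\Omega^1_{CC}$, of index $b_1(W)-b_+(W)-b_1(\partial W)$.

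Let $\mathcal{K}$ be the kernel of $H^1(W;i\R)\to H^1(Y_1;i\R)$. Choose an equivariant linear map $\kappa$ from $1$-forms to $\mathcal{K}$, given by integration against closed $3$-forms supported in the interior, such that $\kappa(a)=[a]$ whenever $a$ is closed and $[a]\in\mathcal{K}$. Such a map exists by Poincar\'e duality and averaging, and it vanishes on exact forms.

Let $\cU$ be the $L^2_5$-space of pairs $(a,\phi)$ with $a\in\Omega^1_{CC}$ and $\kappa(a)=0$. Let $\cU'$ be the $L^2_4$-space of imaginary self-dual forms and negative spinors. Write $\res\colon\cU\to\cV$ for restriction and $\mathsf D=(d^+,D_A)$.

\begin{lemma}\label{lem:linear}
The map $(\mathsf D,\Pi\res)\colon\cU\to\cU'\oplus\cV^-$ is Fredholm. On forms it is injective, with cokernel equivariantly isomorphic to $\cH(W)$.
\end{lemma}
\begin{proof}
For spinors this is \cite{aps}. For forms, first use all of $\Omega^1_{CC}$ and the strictly negative spectral projection on $\partial W$. This operator has index $b_1(W)-b_+(W)$. If $a$ is in its kernel, Stokes' theorem gives $-\|da\|^2_{L^2}=\langle a,*da\rangle_{L^2(\partial W)}\ge0$. So the kernel consists of the closed forms in $\Omega^1_{CC}$ and is $H^1(W;i\R)$. Thus the cokernel has dimension $b_+(W)$.

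By \cite[Proposition 4.9]{aps}, $H^+(W)$ is isomorphic to the space of $L^2$ harmonic self-dual forms $\omega$ on $W$ with cylindrical ends attached. For such a form, $*(\omega|_{\partial W})$ is in the strictly negative spectral subspace. So the identity $\int_Wd^+a\wedge\omega=\int_{\partial W}a\wedge\omega$ identifies these forms with the dual of the cokernel.

The operator in the lemma is obtained by imposing $\kappa=0$ and adding the harmonic part on $Y_1$ to the target. Together, these two maps send the kernel $H^1(W;i\R)$ injectively into $\mathcal{K}\oplus H^1(Y_1;i\R)$. The cokernel of this injection is the second summand of $\cH(W)$.
\end{proof}

On the collar take $F(h_0,h_1)=f(h_0)-f(h_1)$, with $\beta=0$ near $-1$ and $\beta=1$ near $0$. Thus $\CSD_{\partial W}+F=\cL_1-\cL_0$, where subscripts refer to $Y_0$ and $Y_1$. For $\nu\in[0,1]$ set
\[
\mathsf C_\nu(a,\phi)=\big(\nu(\tfrac12F_{A^t}^++\eta(a))-\widehat\tau(\phi),\ a\cdot\phi\big).
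\]
A {\em $W$-trajectory} is a triple $(\nu,x,y)$ as follows. The point $x\in\cU$ solves $(\mathsf D+\mathsf C_\nu)x=0$. The path $y=(y_0,y_1)\colon[0,\infty)\to\cV$ is a bounded trajectory with $y(0)=\res x$. Finally, either $\nu=1$, or both $x$ and $y$ are reducible. The next lemma is where the logarithmic growth of $f$ is used.

\begin{lemma}\label{lem:apriori}
There is a constant $r_*$, depending on $\lambda_1$, such that every $W$-trajectory with $\cL_1(y_1)\ge-\lambda_1$ has $\|x\|\le r_*$ and $\|y(t)\|\le r_*$ for all $t$.
\end{lemma}
\begin{proof}
In the reducible case, boundedness of $y$ forces $\Pi\res x=0$, and then $\|y(t)\|$ is non-increasing. On the collar, $\dot h=-\nu\beta\nabla F(h)$, so $\eta(a)$ is bounded in every $C^m$. Lemma \ref{lem:linear} now bounds $x$.

Suppose $\nu=1$. Apply a null-homotopic gauge transformation on $W$, equal to $1$ on $\partial W$, to match the normal components of the connections. Then $x$ and $y$ glue to a Lipschitz solution $(\widehat a,\widehat\phi)$ of \eqref{eq:sw} on $X=W\cup([0,2]\times\partial W)$, with $\kappa(\widehat a)=0$.

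By Hodge theory, $\widehat a=a_c+a'$ with $a_c$ closed and $\|a'\|_{L^2_1}\le C\|d\widehat a\|_{L^2}$. The class $[a_c]$ is determined linearly by $\kappa(a_c)=-\kappa(a')$ and by its restriction to $Y_1$. Hence at $t=2$ we have $\|h_0\|\le C(\|h_1\|+\|d\widehat a\|_{L^2})$. Enlarging $C$ as needed, we obtain
\[
f(h_0)-f(h_1)\le C+\log(1+\|d\widehat a\|^2_{L^2})\le C+\|d\widehat a\|_{L^2}.
\]
The function $\cL_0(y_0(t))$ increases to a critical value, so it is at most $C_0$. Therefore
\[
-\CSD_{\partial X}=\cL_0-\cL_1+f(h_0)-f(h_1)\le C_0+\lambda_1+C+\|d\widehat a\|_{L^2},
\]
and Lemma \ref{lem:energy} gives bounds on $W\cup([0,1]\times\partial W)$.

In particular $\CSD(y_1(0))$ is bounded. Since $f(h_1(0))\le\CSD(y_1(0))+\lambda_1$, so is $h_1(0)$. Writing $x=(a,\phi)$, we have now bounded $d^+a$ and $\Pi\res a$. So $a$ is bounded by Lemma \ref{lem:linear}, and then so is $\phi$. As $\dot h$ is bounded on $[0,1]$, the same bounds control $y(t)$ for $t\le1$. Finally, monotonicity gives
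\[
-\lambda_1\le\cL_1(y_1(t))\le\cL_1(y_1(0)),\qquad \cL_0(y_0(0))\le\cL_0(y_0(t))\le C_0 .
\]
So Proposition \ref{prop:bound}(2) bounds $y(t)$ for $t\ge1$.
\end{proof}

We use the following result \cite[Theorem 4]{man}. Let $\cN$ be a compact isolating neighbourhood and let $\cN^+$ be the set of points whose forward orbits stay in $\cN$. Let $K_2\subset K_1\subset\cN$ be compact. Suppose that $K_2\cap\cN^+=\emptyset$, and that no forward orbit from $K_1\cap\cN^+$ meets $\partial\cN$. Then there is an index pair $(N,N')$ in $\cN$ with $K_1\subset N$ and $K_2\subset N'$. For $G$-invariant data the pair can be taken invariant: replace it by $\bigcap_g gN$ and the intersection of this set with $G\cdot N'$.

\begin{proof}[Proof of Theorem \ref{thm:cob}]
Take any admissible $\lambda_0$ such that $\cL_0>-\lambda_0$ on the ball of radius $r_*$. For large $r>r_*$, put $\cN=\cN_{\lambda_0,r}\times\cN_{\lambda_1,r}$, and define $\cN^\circ$ accordingly. By Lemma \ref{lem:apriori} and the admissibility of $\lambda_1$,
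\begin{equation}\label{eq:interior}
\text{every $W$-trajectory with $y\subset\cN$ has $\|x\|<r$ and $y\subset\cN^\circ$.}
\end{equation}

Choose increasing finite-dimensional invariant subspaces $U'_n\subset\cU'$ with dense union, and let $\pi_n$ be the orthogonal projections. Let $U_n$ be the preimage of $U_n'\oplus p_n\cV^-$ under $(\mathsf D,\Pi\res)$. For large $n$, the operator $U_n\to U'_n\oplus p_n\cV^-$ has the same kernel and cokernel as the one in Lemma \ref{lem:linear}. Let $\mathcal Z_n$ be the compact set of $(\nu,x)\in[0,1]\times U_n$, with $\nu=1$ or $x$ reducible, such that
\[
\|x\|\le r,\qquad\|(\mathsf D+\pi_n\mathsf C_\nu)x\|\le1/n,\qquad p_n\res x\in\cN .
\]

We claim that for large $n$, if $(\nu,x)\in\mathcal Z_n$ and the approximate forward orbit of $p_n\res x$ stays in $\cN$, then $\|x\|<r$ and the orbit stays in $\cN^\circ$. Suppose $(\nu_n,x_n,y_n)$ is a sequence of counterexamples. Passing to a subsequence, $\nu_n\to\nu$ and $x_n\rightharpoonup x$ weakly. Since $\mathsf C_\nu$ is continuous in $L^2_4$, the sequence $\mathsf Dx_n$ converges strongly. By Lemma \ref{lem:conv}(2) on $\partial W$, we may assume that $\Pi\res x_n=\Pi y_n(0)$ converges strongly. The Fredholm property gives $x_n\to x$ strongly.

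By Lemma \ref{lem:conv}(2) again, a subsequence converges to a $W$-trajectory with $y\subset\cN$. By \eqref{eq:interior}, $\|x_n\|<r$ eventually, and any times $t_n$ with $y_n(t_n)\notin\cN^\circ$ must tend to infinity. But then $y_n(t_n+\,\cdot\,)$ has a subsequence converging to a complete trajectory in $\cN$ which is not contained in $\cN^\circ$. This is impossible, and the claim follows.

Let $K_1$ be the image of $\mathcal Z_n$ under $p_n\res$. Let $K_2$ be the image of the points with $\|x\|=r$ or $p_n\res x\notin\cN^\circ$. By the claim, there is an invariant index pair $(N,N')$ containing $(K_1,K_2)$. Identify $S^{U_n'}$ with the ball of radius $1/n$ modulo its boundary. Define
\[
\Psi_\nu(x)=\big((\mathsf D+\pi_n\mathsf C_\nu)x,\ p_n\res x\big)\in S^{U'_n}\wedge N/N'
\]
for $(\nu,x)\in\mathcal Z_n$, and let $\Psi_\nu(x)$ be the base point otherwise. The choice of $K_2$ makes this continuous. So $\Psi_1$ is a $G$-map on $S^{U_n}$, whose restriction to the $S^1$-fixed set is equivariantly homotopic to $\Psi_0$.

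By Lemmas \ref{lem:conley}(1) and \ref{lem:linear}, the only zero of $(1\wedge\chi)\circ\Psi_0$ is the origin. Near the origin this map is a linear injection with cokernel $\cH(W)$. By excision, the fixed point map of $\Psi_1$ therefore pulls the Thom class back to $e(\cH(W))$ times the Thom class.

Write $I_i=I_{\lambda_i,n}(Y_i)$, with ideals $J_i$. Then $N/N'\simeq I_1\wedge I_0^\vee$. Composing $\Psi_1\wedge1$ with $\varepsilon$ gives a $G$-map
\[
S^{U_n}\wedge I_0\to S^{U'_n\oplus V_n(Y_0)}\wedge I_1 ,
\]
which has the same effect on the Thom classes of the fixed sets. Take a class on $I_1$, multiply it by the Thom class of $U'_n\oplus V_n(Y_0)$, pull it back, and restrict to the fixed set. This gives
\[
e(\cH(W))\,e(U'_n(\C))\,e(V_n(Y_0)(\C))\,J_1\subset e(U_n(\C))\,J_0 .
\]
As virtual representations, $U_n(\C)=\Ind+U'_n(\C)+V_n^+(Y_0)(\C)+V_n^-(Y_1)(\C)$. Cancelling monic Euler classes gives the theorem.
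\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:inv} and \ref{thm:main}]
Put $e=e(\cH(W))$. If $e\alpha\neq0$, take leading terms in Theorem \ref{thm:cob} and use \eqref{eq:ind}. This gives
\[
\delta_{e\alpha,\lambda_0}(Y_0)+\delta(W)\le\delta_{\alpha,\lambda_1}(Y_1)
\]
for all large admissible $\lambda_0$. Apply this first to $[0,1]\times Y$, with arbitrary choices at the two ends. It shows that $\delta_\alpha(Y)$ is independent of the metric and of $B$, and that it equals $\delta_{\alpha,\lambda}(Y)$ for all large admissible $\lambda$. For general $W$, the inequality and \eqref{eq:euler} give Theorem \ref{thm:main}.

Part (2) of Theorem \ref{thm:inv} holds because $\cJ_\lambda(Y)$ is an $R_T$-module and $\delta_\alpha(Y)\in-\nn(Y)+\Z$. Part (3) is \eqref{eq:lower}. If $Y$ is empty, then $I_{\lambda,n}=S^0$ and the invariants vanish.

If $b_1(Y)=0$, then $f=0$, and for large $\lambda$ the space $I_{\lambda,n}$ is the Conley index used in \cite{bh}. The invariant of \cite[\S3]{bh} is defined by the least degree of a class whose restriction is $\alpha\xi^k\theta$ modulo terms with coefficients in $H_T$ of degree greater than $|\alpha|$. For a homogeneous class, this says exactly that the leading term is $\alpha\xi^k$. The normalisations agree, which proves (1).
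\end{proof}

\subsection{Behaviour for large index}\label{sec:large}

\begin{lemma}\label{lem:ES}
If $Y$ has type $S$, then $\delta^E_{j+2}(Y)\le\delta^S_{0,j+2}(Y)\le\delta^E_j(Y)$.
\end{lemma}
\begin{proof}
The group of type $E$ is the kernel of $v$. Restriction to it sends a leading term $(v+s)^jq^k$ to $s^ju^{2k}$, which gives the first inequality.

The ring $R_E$ is free over the image $\F[s,q]$ of $R_S$, with basis $1,u$. By the Gysin sequence, the transfer sends $1$ to $0$, and sends $u$ to the only non-zero class of degree two killed by $v$, which is $(v+s)^2$. The transfer is $R_S$-linear and natural, so it maps the ideal $J_{\lambda,n}$ of type $E$ into that of type $S$. It sends a leading term $s^ju^{2k+1}$ to $(v+s)^{j+2}q^k$. If the leading exponent is even, we multiply by $u$ first. This gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
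For (1) and (2) it suffices to bound the sequences below. Consider the following involutions $\gamma$ and subgroups $Z$ commuting with them:
\[
(\gamma,Z)=(\pm\ts,S^1)\ \text{in type $E$},\quad(\ts,\{\pm1\})\ \text{in type $R$},\quad(\jmath\ts,\langle\jmath\rangle)\ \text{in type $S$}.
\]
In type $E$ assume $[L]=0$. Then $\Gamma=\langle\gamma\rangle$ is good, and $H^*_{\Gamma\times Z}(pt)=\F[s]\otimes H^*_Z(pt)$. Define the {\em order} of a non-zero element to be the least degree occurring in the second factor.

Let $P\in J_{\lambda,n}$ be homogeneous with leading term $\alpha\xi^k$. Restrict the corresponding class to
\[
\widetilde H^*_{\Gamma\times Z}(I^\Gamma_{\lambda,n})=\F[s]\otimes\widetilde H^*_Z(I^\Gamma_{\lambda,n}),
\]
and then to the reducible part of $I^\Gamma_{\lambda,n}$. The result is $Pe'$ times the Thom class of $V_n^-(\R)^\Gamma$. Here $e'$ is the Euler class of the $(-1)$-eigenspace of $\gamma$ on $V_n^-(\R)$. The order zero term of $e'$ is a power of $s$, so multiplication by $e'$ preserves order. By Proposition \ref{prop:conn}, $\widetilde H^*_Z(I^\Gamma_{\lambda,n})$ vanishes below degree $\dim(V_n^-)^\Gamma-C$. So the restriction of $P$ to $\Gamma\times Z$, if non-zero, has order at least
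\begin{equation}\label{eq:order}
\dim_\R V_n^-(\C)^\Gamma-C .
\end{equation}
Write $d=\dim_\C V_n^-(\C)$.

In type $E$, the orders of $P$ for $\gamma=\pm\ts$ are twice the multiplicities of its factors $u_\pm$. Their sum is at most $2k$. Adding the two instances of \eqref{eq:order}, with a common $C$, gives $k\ge d-C$.

In type $R$, we have $H^*_Z(pt)=\F[z]$ with $|z|=1$. Restriction is given by $w_1\mapsto s$ and $w_2\mapsto z(z+s)$. The order of $P$ is the least exponent of $w_2$ occurring in it, which is at most $k$. So again $k\ge d-C$.

In type $S$, we have $Z\cong\Z/4$ and $H^*_Z(pt)=\F[y,z]/(y^2)$, with $|y|=1$ and $|z|=2$. Restriction is given by $v\mapsto s+y$, $s\mapsto s$ and $q\mapsto z(z+s^2)$. For $j\le1$, the coefficient $\alpha=v^i(v+s)^j$ restricts to $(s+y)^iy^j\neq0$. Let $k'\le k$ be the least exponent of $q$ whose coefficient in $P$ has non-zero restriction. Then $P$ has order $2k'$ or $2k'+1$, so $2k\ge d-C-1$.

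In all three cases $\delta_{\alpha,\lambda}(Y)\ge-\nn(Y)-C-1$, independently of $\alpha$ and $\lambda$. With Lemma \ref{lem:ES}, this proves (1) and (2).

Now suppose $[L]\neq0$. Choose $w_0\colon Y\to S^1$ of non-zero degree on $L$, and put $w=w_0\cdot\sigma^*w_0$. Consider $[0,1]\times Y$ with the identification at one end changed by $w$. Its index is the equivariant spectral flow, up to sign. By Lemma \ref{lem:sf}, after inverting $w$ if necessary, $\Ind=m(\C_+-\C_-)$ with $m>0$.

Apply Theorem \ref{thm:cob} to this cobordism and to the untwisted cylinder. For $P\in\cJ_{\lambda_1}(Y)$ and large $\lambda_0$, both $(u_-/u_+)^mP$ and $P$ lie in $\cJ_{\lambda_0}(Y)$. So does their sum,
\[
\big((1+s^2u^{-1})^m+1\big)P .
\]
The first factor has leading term $s^{2m'}u^{-m'}$, where $m'$ is the largest power of $2$ dividing $m$. Hence
\[
\delta^E_{j+2m'}(Y)\le\delta^E_j(Y)-m' .
\]
Thus $\delta^E_j(Y)+j/2$ is non-increasing along each residue class modulo $2m'$. It is bounded below by \eqref{eq:lower} and lies in a coset of $\frac12\Z$, so it is eventually periodic. Lemma \ref{lem:ES} gives the statement in type $S$.
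\end{proof}

\section{Constructions}\label{sec:con}

\subsection{Elliptic surfaces and the $3$-torus}\label{sec:ell}

For $n\ge1$, take a Weierstrass model $E(n)\to\mathbb{CP}^1$ whose singular fibres are nodal. Let $\sigma$ be multiplication by $-1$ on the fibres. Since $\sigma$ is holomorphic, it gives the canonical spin$^c$-structure a structure of type $E$. Let $X_n$ be the complement of the preimage of a small open disc of regular values.

The quotient $E(n)/\sigma$ is a ruled surface, so $X_n/\sigma\cong S^2\times D^2$. The canonical class is a multiple of the fibre, so it vanishes on $X_n$. Since $\sign E(n)=-8n$ and $b_+(E(n))=2n-1$, we get
\begin{equation}\label{eq:Xn}
b_+^\sigma(X_n)=0,\qquad b_+(X_n)=2n-2,\qquad\delta(X_n)=n .
\end{equation}
Over the disc, the fibration is equivariantly trivial and the almost complex structure is equivariantly homotopic to a product. So $\partial X_n$ is $T^3$ with a translation invariant structure of type $E$. There are two such structures, differing by the sign of the lift. They have the same invariants, and both extend over $X_n$. Reflection of $S^1$ identifies $T^3$ with $-T^3$, up to this sign.

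\begin{proof}[Proof of Theorem \ref{thm:torus}]
Regard $X_n$ as a cobordism from $T^3$ to $\emptyset$. Theorem \ref{thm:main} gives $\delta^E_{2n-2}(T^3)\le-n$. By monotonicity, $\delta^E_j(T^3)\le-1-\lfloor j/2\rfloor$.

For the lower bound, use a flat product metric. Let $B$ be the trivial connection plus a small non-zero multiple of $i\,dz$. On each Fourier mode, $D_{B+h}$ is a traceless Hermitian $2\times2$ matrix. So $D_B$ is invertible, both eta invariants vanish, and $\nn(T^3)=0$. We claim that $\mu(K_x)\ge-2$ at every critical point, for trivial $\Gamma$. Given this, \eqref{eq:lower} yields $\delta^E_j(T^3)\ge-1-j/2$. Since $\delta^E_j(T^3)$ is an integer, the theorem follows.

At a critical point, $*da+\tau(\phi)=\nabla f(h)$ is harmonic, hence orthogonal to $*da$. The Weitzenb\"ock formula then shows that a positive combination of $\|\nabla_{B+a}\phi\|^2_{L^2}$ and $\|da\|^2_{L^2}$ vanishes. If $\phi=0$, then $\nabla f(h)=0$, so $x=0$ and $\mu(K_x)=0$.

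Otherwise $x=(h,\phi)$, where $B+h$ is gauge equivalent to the trivial connection, $\phi$ is parallel, and $\tau(\phi)=\nabla f(h)$. The kernel of $l+\rho(h)$ is the space $\R^3\oplus\C^2$ of parallel fields. Counting Fourier modes gives $\mu(\rho(h))=-3-2=-5$. The Hessian $l+K_x$ preserves this kernel and its orthogonal complement.

If lengths are scaled by $t$, the non-zero eigenvalues of $l+\rho(h)$ are bounded away from zero by a multiple of $t^{-1}$. On the other hand, $\|\nabla f\|_{L^2}\le1$ gives $|\phi|=O(t^{-3/4})$, uniformly in $h$. So for small $t$ there is no spectral flow from $l+\rho(h)$ to $l+K_x$ on the complement of the kernel.

On parallel fields, $\cL(h+b,\psi)=\langle b,\tau(\psi)\rangle_{L^2}-f(h+b)$. The map $\tau\colon\C^2\to\R^3$ is a submersion at $\phi$. As a function of $(b,\tau)\in\R^3\times\R^3$, the right side has a non-degenerate Hessian with an isotropic $3$-plane. So there are exactly three negative directions, and $\mu(K_x)=-5+3=-2$.
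\end{proof}

\subsection{Equivariant traces}

\begin{proposition}\label{prop:trace}
Let $X$ have type $T\in\{E,R\}$ and boundary $Y$. Suppose that $\sigma$ acts on $H^2(X;\R)$ by $-1$ if $T=E$, and by $+1$ if $T=R$. Then $\delta^T_j(Y)=-\sign(X)/8$ for all $j\ge b_-(X)$.
\end{proposition}
\begin{proof}
The class $c_1(\mathfrak{s})$ is torsion, since it lies in the opposite eigenspace. The cokernel of $H^1(X;\R)\to H^1(Y;\R)$ embeds in $H^2(X,Y;\R)\cong H^2(X;\R)^*$. So Theorem \ref{thm:main} applies to $X$ as a cobordism from $\emptyset$ to $Y$, and to $-X$ as a cobordism from $Y$ to $\emptyset$. These give the two required inequalities.
\end{proof}

This applies to the traces of even surgeries on strongly invertible links and to even plumbings with complex conjugation, as constructed in \cite[\S4]{bh}, now with no condition on the determinant. For example, $0$-surgery on a strongly invertible knot, with the structure induced from its trace, has $\delta^E_j=0$ for all $j$.

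\subsection{Exchanged components}

Let $\Sigma$ be a spin$^c$ rational homology sphere. Its ordinary delta-invariant $\delta(\Sigma)$ is given by our construction with $G=S^1$, and satisfies $\delta(-\Sigma)=-\delta(\Sigma)$.

\begin{proposition}\label{prop:swap}
Let $T\in\{E,R\}$ and let $Y$ have type $T$ and $b_1(Y)=0$. Let $Y'=\Sigma\sqcup\sigma(\Sigma)$ have type $T$, with its two components exchanged. Then $\delta^T_j(Y\sqcup Y')=\delta^T_j(Y)+2\delta(\Sigma)$ for all $j$.
\end{proposition}
\begin{proof}
For large $\lambda$, the Conley index of $Y\sqcup Y'$ is $I(Y)\wedge I(\Sigma)\wedge I(\Sigma)$. The group $G$ acts on the last two factors through the wreath product $S^1\wr\Z/2$. Choose $x\in\widetilde H^*_{S^1}(I(\Sigma))$ restricting to $u^k\theta$ with $k$ minimal. Steenrod's external square lifts $x\times x$ to a class equivariant for the wreath product, and hence for $G$. The corresponding polynomial in $R_T$ restricts to $u^{2k}$ on $S^1$, so it is monic. Multiplying by this class gives
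\[
\delta^T_j(Y\sqcup Y')\le\delta^T_j(Y)+2\delta(\Sigma).
\]
Now $[0,1]\times(Y\sqcup Y')$ is a cobordism from $Y$ to $Y\sqcup Y'\sqcup-Y'$. By Theorem \ref{thm:main} and the inequality just proved,
\[
\delta^T_j(Y)\le\delta^T_j(Y\sqcup Y'\sqcup-Y')\le\delta^T_j(Y\sqcup Y')-2\delta(\Sigma).\qedhere
\]
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Bounds for equivariant fillings}

\begin{proof}[Proof of Corollary \ref{cor:fill}]
Regard $X$ as a cobordism from $-Y$ to $\emptyset$, so that $\cH(X)=H^+(X)$. Theorem \ref{thm:main} gives $\delta(X)\le-\delta^T_{b_+(X)}(-Y)$ in types $E$ and $R$, and $\delta(X)\le-\delta^S_{b_+^\sigma,\,b_+^{-\sigma}}(-Y)$ in type $S$. Now apply Theorems \ref{thm:inv}(3) and \ref{thm:asym}. The statement about $T^3$ follows from Theorem \ref{thm:torus} and \eqref{eq:Xn}.
\end{proof}

\subsection{Necessity of the hypotheses}

Part (3) below is a standard observation, included for completeness.

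\begin{proposition}\label{prop:nec}
\begin{itemize}
\item[(1)]{There is a closed $4$-manifold $X$ with an involution $\sigma$ and a spin$^c$-structure $\mathfrak{s}$ such that $\sigma^*\mathfrak{s}\cong\mathfrak{s}$, $b_+^\sigma(X)=0$ and $\delta(X)=2$.}
\item[(2)]{No real-valued invariants satisfy Theorem \ref{thm:main}{\rm(1)} with $H^+(W)$ in place of $\cH(W)$.}
\item[(3)]{Every pair $b^\sigma\ge1$, $b^{-\sigma}\ge2$ is realised by a closed $4$-manifold $X$ of types $E$, $R$ and $S$ with $\delta(X)=2$.}
\end{itemize}
\end{proposition}
\begin{proof}
(1) Remove neighbourhoods of two regular fibres from the $K3$ surface $E(2)$ of Section \ref{sec:ell}, and call the result $X_0$. Identify both boundary components with $\partial(T^2\times D^2)$. Glue them by a linear reflection of $T^2$ times the identity of $S^1$. This map reverses orientation and commutes with $\sigma$. We obtain a closed oriented manifold $X$ with an involution, and $\sign(X)=-16$.

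The quotient $X/\sigma$ is an oriented manifold which is an $S^2$-bundle over the Klein bottle. It has $b_1=1$ and Euler characteristic zero, so $b_2(X/\sigma)=0$. Hence $b_+^\sigma(X)=0$.

The spin structure of $E(2)$ restricts on a regular fibre to the periodic one, since this is the only one invariant under the monodromy group $SL_2(\Z)$. It is preserved by the reflection, so $X$ has a spin structure $\mathfrak{t}$ extending the given one on $X_0$. The structures $\sigma^*\mathfrak{t}$ and $\mathfrak{t}$ agree on $X_0$. So their difference is a multiple of the class dual to the gluing hypersurface. This class has an integral lift, so the underlying spin$^c$-structures are isomorphic. Finally, $c_1=0$ gives $\delta(X)=2$.

(2) The manifold $X_1$ has $b_+=0$ and $\delta=1$. It is a cobordism from $\emptyset$ to $T^3$ and also one from $T^3$ to $\emptyset$. The two inequalities would give $\delta_0(\emptyset)+2\le\delta_0(\emptyset)$.

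(3) The involution on $E(2)$ is odd and has $(b^\sigma,b^{-\sigma})=(1,2)$. Take equivariant connected sums with copies of $S^2\times S^2$, carrying a product of two rotations or of two reflections. These raise $b^\sigma$ or $b^{-\sigma}$ by one and leave $\delta$ unchanged.
\end{proof}

\end{document}
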